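\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Hua equations and Poisson transform]
{Hua equations and Poisson transform on line bundles over tube domains: a proof by Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded symmetric domain of tube type with Shilov boundary $S$. A theorem of Koufany and Zhang identifies the Poisson transforms of hyperfunctions on $S$, taken in a homogeneous line bundle, with the eigenfunctions of the twisted Hua operator. We give a short proof based on the Taylor expansion at the origin and the two-constants theorem in the unit disc. It uses neither the Helgason conjecture nor any theory of boundary values. It also gives the exact set of admissible parameters, and shows that one scalar equation can replace the Hua system.
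\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian symmetric space $G/K$ of noncompact type, the Poisson transform turns boundary data into solutions of invariant differential equations. For generic parameters, every joint eigenfunction comes from a unique hyperfunction on the maximal boundary. This is Helgason's conjecture, proved by Kashiwara {\it et al.} \cite{K6} and extended to line bundles by Shimeno \cite{Sh90}. On a tube domain one may integrate over the smaller Shilov boundary instead, and the resulting functions satisfy a second order system going back to Hua \cite{Hua}. That this system characterizes them was shown by Johnson and Kor\'anyi \cite{JK} and Lassalle \cite{La} in the harmonic case, and by Shimeno \cite{Sh96} for generic parameters. The line bundle version is the main theorem of Koufany and Zhang \cite[Theorem 5.2]{KZ}. Closely related results are due to Oshima and Shimeno \cite{OS} and Boussejra \cite{B}, and, for the necessity of the equations, to Kor\'anyi \cite{Kor}.

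In higher rank, all the proofs of sufficiency that we know pass through the maximal boundary. In \cite{KZ} and \cite{B} one computes the radial part of the Hua operator and applies a uniqueness theorem of Yan \cite{Yan} to see that a solution is a joint eigenfunction. The Helgason conjecture for line bundles then provides a boundary value, and induced equations show that it descends to the Shilov boundary. The method of \cite{OS} avoids the induced equations, but still depends on the Helgason conjecture.

The proof given here needs none of these steps. It rests on three observations.
\begin{enumerate}
\item The constant coefficient Hua operator, contracted with $z$ and $\bar z$, is a Casimir operator of $K$. Its kernel on polynomials contains each $K$-type of $L^2(S)$ once, and nothing else. The lowest Taylor term of any solution lies in this kernel.
\item On each $K$-type, the lowest Taylor coefficient of the Poisson transform can be read off from the binomial expansion of the kernel. For admissible parameters it decays at most polynomially. Hence every solution is the transform of a formal series on $S$.
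\item The two-constants theorem turns this bound at the origin into the growth estimate which makes the formal series a hyperfunction.
\end{enumerate}
The result is Theorem \ref{main}. Its condition on the parameters is necessary and sufficient, so it contains \cite[Theorem 5.2]{KZ} wherever the conclusion of that theorem holds. For bundle parameter $\nu\ge0$ this is the whole stated range and more. For $\nu<0$ the hypothesis printed in the arXiv version of \cite{KZ} needs a correction; see Remark \ref{compare}. We do not discuss the results of \cite{KZ} on non-tube domains and on relative discrete series.

Sections 2 and 3 collect the classical facts that we use and define the Poisson transform. The Hua operator and the theorem are presented in \S4. Necessity is proved in \S5, and the three steps above are carried out in \S6.

Several ideas are borrowed. Expanding in $K$-types and bounding the radial factors from below is the rank one method of Helgason \cite{He} and of Hashizume, Minemura and Okamoto \cite{HMO}, where those factors are explicit hypergeometric functions. For $SU(n,n)$, Boussejra and Ourchane \cite{BO} computed them as determinants, in order to study $L^p$ data. We need no formula for them. Controlling eigenfunctions by harmonic polynomials at the origin goes back to Kostant \cite{Kos} (see also \cite[\S2]{OS}), and detecting a Cartan product by the Casimir operator is a standard device. The double expansion of the kernel in \S6.2 is used for other purposes in the last section of \cite{KZ} and by Chen and Liu \cite{CL}. The argument of \S5 follows the plan of \cite[\S6]{KZ}.

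\section{Tube domains and Jordan triples}

This section contains only standard material; see \cite{Loos,FK90,FK}.

\subsection{The domain}
Let $\Omega=G/K$ be an irreducible bounded symmetric domain of tube type, realized as the spectral unit ball of a Jordan triple $V$. Here $G$ is the identity component of $\operatorname{Aut}(\Omega)$, and $K\subset GL(V)$ is the stabilizer of $0$. Let $n$ be the dimension, $r$ the rank and $a$ the Peirce multiplicity. Then $n/r=1+(r-1)a/2$, and the genus is $p=2n/r$.

We write the triple product as $D(u,\bar v)w$. It is symmetric in $u$ and $w$, and $D(u,\bar v)\in\mathfrak k_{\mathbb C}$ is the bracket of $u\in\mathfrak p^+=V$ with $\bar v\in\mathfrak p^-$. The Hermitian product $\la u,v\ra=\frac1p\operatorname{tr}D(u,\bar v)$ is $K$-invariant. Fix an orthonormal basis $\{v_\alpha\}$ of $V$, with corresponding derivatives $\partial_\alpha,\bar\partial_\alpha$. The Shilov boundary $S$ is the $K$-orbit of maximal tripotents, and
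\begin{equation}\label{DD}
D(u,\bar u)=2\,\Id\quad(u\in S),\qquad \sum_\alpha D(v_\alpha,\bar v_\alpha)=p\,\Id .
\end{equation}
The first identity expresses that $\Omega$ is of tube type. The second follows from Schur's lemma by taking traces.

By invariance of the Killing form of $\mathfrak g_{\mathbb C}$, a positive multiple of it satisfies $(X,D(u,\bar v))=\la Xu,v\ra$ for $X\in\mathfrak k_{\mathbb C}$. Let $\{X_i\}$ be an orthonormal basis of $i\mathfrak k$ for this form. The $X_i$ are Hermitian operators on $V$, and
\begin{equation}\label{Xi}
D(u,\bar v)=\sum_i\la X_iu,v\ra X_i .
\end{equation}

Let $B(z,\bar w)$ be the Bergman operator and $h(z,w)$ the generic norm, so that $\det B(z,\bar w)=h(z,w)^p$. The polynomial $h(z,w)=1-\la z,w\ra+\cdots$ is a sum of terms of equal degree in $z$ and $\bar w$. It satisfies $h(w,z)=\overline{h(z,w)}$ and has no zeros on $\Omega\times\overline\Omega$. Its complex powers are normalized to be $1$ at $z=0$. If $J_g$ is the complex Jacobian of $g\in G$ and $du$ is the $K$-invariant probability measure on $S$, then
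\begin{equation}\label{hg}
h(gz,gw)^p=J_g(z)\,h(z,w)^p\,\overline{J_g(w)},\qquad d(gu)=|J_g(u)|\,du .
\end{equation}

\subsection{Functions on the Shilov boundary}
The group $K$ acts on functions by $f\mapsto f\circ k^{-1}$, and $\|\cdot\|$ is the norm of $L^2(S)$. A \emph{signature} is a sequence $\m\in\mathbb Z^r$ with $m_1\ge\dots\ge m_r$. Put
\[
|\m|=\sum_j|m_j|,\qquad \m^*=(-m_r,\dots,-m_1),
\]
and write $\m=\m^++\m^-$, where $m_j^+=\max(m_j,0)$ and $m_j^-=\min(m_j,0)$.

Fix a frame with sum $e\in S$. Let $\Delta_1,\dots,\Delta_r$ be its principal minors and $\gamma_1,\dots,\gamma_r$ the associated strongly orthogonal roots, which are orthogonal and of equal length. On $S$ we have $|\Delta_j|\le1$ and $|\Delta_r|=1$. Thus the conical function $\Delta_\m=\Delta_1^{m_1-m_2}\cdots\Delta_{r-1}^{m_{r-1}-m_r}\Delta_r^{m_r}$ satisfies
\begin{equation}\label{sup}
|\Delta_\m|\le1\ \text{ on }S,\qquad \Delta_\m(e)=1 .
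\end{equation}
We use the following three facts.

\medskip
\noindent{\bf (A) The $K$-types} (\cite{Sch,Up}, \cite[Chapters XI, XII]{FK}). We have $L^2(S)=\bigoplus_\m W_\m$, where $W_\m$ is irreducible with highest weight vector $\Delta_\m$ of weight $-\sum_j m_j\gamma_j$. In particular the $W_\m$ are pairwise inequivalent. Moreover $\overline{W_\m}=W_{\m^*}$. Restriction to $S$ identifies the holomorphic polynomials on $V$ with $\bigoplus_{\bk\ge0}W_\bk$, and hence the antiholomorphic ones with $\bigoplus_{\bl\le0}W_\bl$. The elements of $W_\bk$ and $W_\bl$ become homogeneous polynomials of degrees $|\bk|$ and $|\bl|$.

We always extend functions in these spaces to $V$ in this way. In particular, for $\bl\le0$, $\Delta_\bl(z)$ means the antiholomorphic polynomial equal to $\Delta_\bl$ on $S$. The space of all polynomials in $z$ and $\bar z$ is then
\begin{equation}\label{pol}
\bigoplus_{\bk\ge0,\ \bl\le0}W_\bk\otimes W_\bl .
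\end{equation}

\medskip
\noindent{\bf (B) The binomial expansion} (\cite[Corollary 3.5, Theorem 3.8]{FK90}). Let $Z_\m$ be the reproducing kernel of $W_\m\subset L^2(S)$. With $(x)_i=x(x+1)\cdots(x+i-1)$, put
\[
[x]_\bk=[x]_{\bk^*}=\prod_{j=1}^r\frac{\bigl(x-(j-1)\frac a2\bigr)_{k_j}}{\bigl(\frac nr-(j-1)\frac a2\bigr)_{k_j}}\qquad(\bk\ge0).
\]
For $x\in\mathbb C$ and $u\in S$, the Taylor expansions at $z=0$ are
\[
h(z,u)^{-x}=\sum_{\bk\ge0}[x]_\bk Z_\bk(z,u),\qquad
h(u,z)^{-x}=\sum_{\bl\le0}[x]_\bl Z_\bl(z,u).
\]
The second is obtained from the first by conjugation.

\medskip
\noindent{\bf (C) Hyperfunctions} (\cite{See,HMO}). Let $\cB(S)$ be the dual of the space of real analytic functions on $S$. An element $f\in\cB(S)$ is determined by its components $f_\m\in W_\m$. A family $(f_\m)$ is the family of components of a hyperfunction if and only if
\begin{equation}\label{growth}
\limsup_{|\m|\to\infty}\|f_\m\|^{1/|\m|}\le1 .
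\end{equation}
This is the usual criterion for expansions in eigenfunctions of the Laplacian on a compact analytic manifold. The eigenvalue on $W_\m$ is a Casimir eigenvalue, of size comparable to $|\m|^2$.

\section{Line bundle and Poisson transform}

Fix $\nu\in p\mathbb Z$ and $s\in\mathbb C$, and put $\sigma=sn/r$. In the usual trivialization, sections of the homogeneous line bundle $E_\nu$ are functions on $\Omega$. The element $g^{-1}$ acts on them by
\[
F\mapsto J_g^{\nu/p}\,(F\circ g),
\]
and this preserves the Hermitian metric $h(z,z)^\nu|F(z)|^2$. The Poisson kernel is
\[
P(z,u)=P_{s,\nu}(z,u)=h(z,z)^{\sigma}\,h(z,u)^{-\sigma-\nu}\,h(u,z)^{-\sigma}.
\]
It is real analytic on $\Omega\times S$. Therefore, for $f\in\cB(S)$, the Poisson transform
\[
\cP f(z)=\cP_{s,\nu}f(z)=\int_SP(z,u)f(u)\,du
\]
is real analytic on $\Omega$ and can be differentiated under the integral sign. From \eqref{hg} we get
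\begin{equation}\label{Pg}
J_g(z)^{\nu/p}P(gz,gu)=|J_g(u)|^{-s}\,\overline{J_g(u)}^{\,-\nu/p}P(z,u).
\end{equation}

We realize the degenerate principal series $\cB(S;s,\nu)$ in the compact picture, as $\cB(S)$ with $g^{-1}$ acting by
\[
f\mapsto |J_g|^{1-s}\,\overline{J_g}^{\,-\nu/p}\,(f\circ g).
\]
By \eqref{Pg} and the substitution $u\mapsto gu$, the transform $\cP$ is a $G$-map. In this picture it is the map denoted by both $\cP_{s,\nu}$ and $\cP_{\lambda_s,\nu}$ in \cite{KZ}. Since $P(kz,ku)=P(z,u)$, it also commutes with the untwisted action of $K$, and so with the projections onto $K$-types.

\section{Hua operators}

The twisted Hua operator is the composition of three maps. The first is $\bar D=B(z,\bar z)\bar\partial$, which takes sections of $E_\nu$ to sections of $E_\nu\otimes T^{(1,0)}$. The second is the $(1,0)$-part $h^{-\nu}B\,\partial\,h^\nu B^{-1}$ of the Chern connection of that bundle, where $h=h(z,z)$ and $B=B(z,\bar z)$. The third is the bracket $\mathfrak p^+\otimes\mathfrak p^-\to\mathfrak k_{\mathbb C}$. In coordinates,
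\begin{equation}\label{H}
\cH F=\sum_{\alpha,\beta}h^{-\nu}\partial_\alpha\bigl(h^\nu\bar\partial_\beta F\bigr)\,D(Bv_\beta,\bar v_\alpha).
\end{equation}
The first two maps are determined by $G$-invariant metrics, the third is $K_{\mathbb C}$-equivariant, and $dg(z)\in K_{\mathbb C}$. Hence
\begin{equation}\label{Hg}
\cH\bigl(J_g^{\nu/p}\,F\circ g\bigr)(z)=J_g(z)^{\nu/p}\,dg(z)^{-1}\,(\cH F)(gz)\,dg(z).
\end{equation}
At the origin $B=\Id$ and $\partial h=0$. So freezing the coefficients of $\cH$ there gives
\[
\cH_0F=\sum_{\alpha,\beta}\partial_\alpha\bar\partial_\beta F\;D(v_\beta,\bar v_\alpha).
\]

Put
\[
\mu=2\sigma\Bigl(\sigma+\nu-\frac nr\Bigr)=2\frac nrs\Bigl(\frac nr(s-1)+\nu\Bigr)
\]
and
\[
\Xi=\Bigl\{(j-1)\frac a2-i\ :\ 1\le j\le r,\ \ i\in\mathbb Z_{\ge0}\Bigr\}.
\]
The next two sections prove the following theorem.

\begin{theorem}\label{main}
Let $\Omega$ be of tube type, $\nu\in p\mathbb Z$ and $s\in\mathbb C$. Suppose that
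\begin{equation}\label{cond}
\frac nrs\notin\Xi\qquad\text{and}\qquad \frac nrs+\nu\notin\Xi .
\end{equation}
Then $\cP_{s,\nu}$ is a $G$-isomorphism from $\cB(S;s,\nu)$ onto the space of real analytic functions $F$ on $\Omega$ satisfying
\begin{equation}\label{hua}
\cH F=\mu F\,\Id .
\end{equation}
This space coincides with the space of real analytic solutions on $\Omega$ of the single equation
\begin{equation}\label{scalar}
\bigl\la(\cH F)(z)z,z\bigr\ra=\mu\la z,z\ra F(z).
\end{equation}
If \eqref{cond} fails, then $\cP_{s,\nu}$ is not injective.
\end{theorem}

\begin{remark}\label{compare}
The hypothesis of \cite[Theorem 5.2]{KZ} is
\begin{equation}\label{KZcond}
4\Bigl(\frac nr-\sigma\Bigr)\notin(\mathbb Z_+-2\nu+2)\cup(2\mathbb Z_{\ge0}-4\nu+4).
\end{equation}
If $x\in\Xi$, then $4(\frac nr-x)=4+2(r-j)a+4i\in2\mathbb Z_{\ge0}+4$. So if \eqref{cond} fails, then $4(\frac nr-\sigma)\in2\mathbb Z_{\ge0}-4|\nu|+4$. Thus \eqref{KZcond} implies \eqref{cond} when $\nu\ge0$, and it does so for every $\nu$ once $\nu$ is replaced in it by $|\nu|$.

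For $\nu<0$ some such change is unavoidable. In that case $s=0$ satisfies \eqref{KZcond}, because $4n/r=2p<2|\nu|+2$. But $P_{0,\nu}(z,u)=h(z,u)^{|\nu|}$ is a polynomial, so $\cP_{0,\nu}$ has finite rank. The hypothesis in \cite{B} does involve $|\nu|$, and for $SU(n,n)$ the one in \cite{BO} has the form \eqref{cond}.
\end{remark}

\section{Necessity of the Hua equations}

\begin{proposition}\label{nec}
For every $f\in\cB(S)$, the function $\cP f$ satisfies \eqref{hua}.
\end{proposition}

\begin{proof}
It suffices to treat the functions $P(\cdot,u)$, $u\in S$. The Taylor term of $P(z,u)$ of bidegree $(1,1)$ in $z,\bar z$ is
\[
\sigma(\sigma+\nu)\la z,u\ra\la u,z\ra-\sigma\la z,z\ra .
\]
By \eqref{DD}, the value of $\cH P(\cdot,u)$ at the origin is therefore
\[
\sigma(\sigma+\nu)D(u,\bar u)-\sigma p\,\Id=\mu\,\Id=\mu P(0,u)\,\Id .
\]
Now let $F=P(\cdot,gu)$. By \eqref{Pg}, $J_g^{\nu/p}F\circ g$ is a constant multiple of $P(\cdot,u)$, so it satisfies \eqref{hua} at $0$. By \eqref{Hg}, $F$ satisfies \eqref{hua} at $g0$. The pairs $(g0,gu)$ cover $\Omega\times S$.
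\end{proof}

\section{Sufficiency of the Hua equations}

Let $\cE$ be the space of real analytic solutions of \eqref{scalar} on $\Omega$. Since \eqref{hua} implies \eqref{scalar}, we have $\cP(\cB(S))\subset\cE$. It remains to show that $\cP:\cB(S)\to\cE$ is bijective under \eqref{cond}, and not injective otherwise.

By \eqref{Hg}, $\cE$ is stable under $K$, and hence under the isotypic projections, which are integrals over $K$. A function in $\cE$ is determined by its isotypic components. Let $\cE_\m$ be the isotypic subspace of type $W_\m$.

\subsection{The lowest Taylor term}
For a signature $\m$, let $Q_\m\subset W_{\m^+}\otimes W_{\m^-}$ be the Cartan product, that is, the irreducible submodule generated by the highest weight vector
\[
q_\m(z)=\Delta_{\m^+}(z)\,\Delta_{\m^-}(z).
\]
It is isomorphic to $W_\m$ and consists of homogeneous polynomials of degree $|\m|$. Note that $q_\m=\Delta_\m$ on $S$.

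\begin{lemma}\label{casimir}
A polynomial $q$ in $z,\bar z$ satisfies $\la(\cH_0q)(z)z,z\ra=0$ if and only if $q\in\bigoplus_\m Q_\m$.
\end{lemma}

\begin{proof}
A Hermitian $X\in i\mathfrak k$ acts on holomorphic polynomials by $-\sum_\alpha\la Xz,v_\alpha\ra\partial_\alpha$, and on antiholomorphic ones by $\sum_\beta\la Xv_\beta,z\ra\bar\partial_\beta$. Let $C=\sum_iX_i\otimes X_i$ act on the space \eqref{pol}. By \eqref{Xi} and the symmetry of the triple product,
\begin{align*}
Cq&=-\sum_{\alpha,\beta}\sum_i\la X_iz,v_\alpha\ra\la X_iv_\beta,z\ra\,\partial_\alpha\bar\partial_\beta q\\
&=-\sum_{\alpha,\beta}\la D(z,\bar v_\alpha)v_\beta,z\ra\,\partial_\alpha\bar\partial_\beta q
=-\la(\cH_0q)(z)z,z\ra .
\end{align*}
So we must find the kernel of $C$ on each $W_\bk\otimes W_\bl$.

Let $\lambda,\lambda'$ be the highest weights of the two factors, and $\delta$ the half sum of the positive roots of $\mathfrak k_{\mathbb C}$. The Casimir operator $\sum_iX_i^2$ acts on an irreducible module of highest weight $\kappa$ by $\omega(\kappa)=(\kappa,\kappa+2\delta)$. On a component of $W_\bk\otimes W_\bl$ of highest weight $\kappa$, the operator $C$ is therefore the scalar
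\[
\tfrac12\bigl(\omega(\kappa)-\omega(\lambda)-\omega(\lambda')\bigr)
=(\lambda,\lambda')-\tfrac12(\lambda+\lambda'-\kappa,\ \lambda+\lambda'+\kappa+2\delta).
\]
Here $\lambda+\lambda'-\kappa$ is a sum of positive roots, and $\lambda+\lambda'+\kappa+2\delta$ is strictly dominant. So the scalar is at most $(\lambda,\lambda')$, with equality only on the Cartan product. Furthermore
\[
(\lambda,\lambda')=(\gamma_1,\gamma_1)\sum_jk_jl_j\le0,
\]
with equality exactly when $k_jl_j=0$ for all $j$. This means that $\bk=\m^+$ and $\bl=\m^-$, where $\m=\bk+\bl$. The kernel of $C$ on $W_\bk\otimes W_\bl$ is thus $Q_\m$ in this case, and zero in all others.
\end{proof}

\begin{lemma}\label{lowest}
The only $K$-types occurring in $\cE$ are among the $W_\m$. If $F\in\cE_\m$ is nonzero, then its lowest nonzero Taylor term at $0$ has degree $|\m|$ and lies in $Q_\m$.
\end{lemma}

\begin{proof}
Let $F\in\cE$ be nonzero and isotypic. Since $F$ is analytic, it has a lowest nonzero homogeneous Taylor term $q$, of degree $N$ say. As $K$ acts linearly, $q$ has the same type as $F$. The coefficients of $\cH-\cH_0$ vanish at $0$, so the Taylor term of degree $N$ of \eqref{scalar} reads $\la(\cH_0q)(z)z,z\ra=0$. By Lemma \ref{casimir}, $q\in\bigoplus_\m Q_\m$. The summands are pairwise inequivalent, so $q$ lies in just one of them.
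\end{proof}

\subsection{The Poisson transform on a $K$-type}

\begin{proposition}\label{types}
We have $\cP\Delta_\m=c_\m q_\m+O(|z|^{|\m|+1})$, where
\begin{equation}\label{cm}
c_\m=[\sigma+\nu]_{\m^+}\,[\sigma]_{\m^-}\,
\frac{\|\Delta_\m\|^2}{\|\Delta_{\m^+}\|^2\,\|\Delta_{\m^-}\|^2}.
\end{equation}
The map $\cP:W_\m\to\cE_\m$ is bijective if $c_\m\ne0$, and zero if $c_\m=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lowest}, taking the Taylor term of degree $|\m|$ is an injective $K$-map $T:\cE_\m\to Q_\m$, and all terms of lower degree vanish. The $K$-map $T\cP:W_\m\to Q_\m$ sends the highest weight vector $\Delta_\m$ to a multiple $c_\m q_\m$. It is bijective if $c_\m\ne0$ and zero otherwise. Since $T$ is injective, the same holds for $\cP:W_\m\to\cE_\m$.

To compute $c_\m$, note that multiplication by $h(z,z)^{-\sigma}=1+O(|z|^2)$ does not change the terms of degree at most $|\m|$. By (B), the Taylor series of $h(z,z)^{-\sigma}\cP\Delta_\m(z)$ is
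\[
\sum_{\bk\ge0,\ \bl\le0}[\sigma+\nu]_\bk\,[\sigma]_\bl\int_SZ_\bk(z,u)Z_\bl(z,u)\Delta_\m(u)\,du ,
\]
and the term with index $(\bk,\bl)$ lies in $W_\bk\otimes W_\bl$. So the term with index $(\m^+,\m^-)$ equals $c_\m q_\m$. Regarding $W_{\m^+}\otimes W_{\m^-}$ as a subspace of $L^2(S\times S)$, we obtain
\[
c_\m\Delta_{\m^+}(x)\Delta_{\m^-}(y)
=[\sigma+\nu]_{\m^+}[\sigma]_{\m^-}\int_SZ_{\m^+}(x,u)Z_{\m^-}(y,u)\Delta_\m(u)\,du .
\]
Take the inner product with $\Delta_{\m^+}(x)\Delta_{\m^-}(y)$. By the reproducing property, the integral on the right becomes $\int_S\overline{\Delta_{\m^+}\Delta_{\m^-}}\,\Delta_\m\,du=\|\Delta_\m\|^2$. This gives \eqref{cm}.
\end{proof}

If \eqref{cond} fails, then $c_\m=0$ for $\m=(i,\dots,i)$ or for $\m=(-i,\dots,-i)$, with $i$ large. Then $\cP W_\m=0$, which proves the last assertion of Theorem \ref{main}.

From now on we assume \eqref{cond}. Then no $c_\m$ vanishes, and there are constants $A,M>0$ such that
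\begin{equation}\label{lower}
|c_\m|\ge A\,(1+|\m|)^{-M}\qquad\text{for all }\m .
\end{equation}
Indeed, the two brackets in \eqref{cm} are products of $r$ factors $(x)_i/(y)_i$, where $x\notin-\mathbb Z_{\ge0}$ and $y\ge1$ are independent of $\m$, and $i\le|\m|$. These factors are nonzero and asymptotic to $\frac{\Gamma(y)}{\Gamma(x)}\,i^{x-y}$ as $i\to\infty$. Next, \eqref{sup} gives $\|\Delta_{\m^\pm}\|\le1$ and
\[
1=|\Delta_\m(e)|^2\le Z_\m(e,e)\,\|\Delta_\m\|^2=\dim W_\m\,\|\Delta_\m\|^2 .
\]
Finally, $\dim W_\m$ grows polynomially by Weyl's dimension formula.

\subsection{Convergence of the boundary series}
We recall a case of the two-constants theorem \cite[\S4.3]{Ran}. For $0<\rho<1$, let $\theta\in(0,1)$ be the harmonic measure at $0$ of the slit in the domain $\{|t|<\rho\}\setminus[\rho^2,\rho]$. Then every function $\psi$ holomorphic in the unit disc satisfies
\begin{equation}\label{two}
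|\psi(0)|\le\Bigl(\max_{[\rho^2,\rho]}|\psi|\Bigr)^{\theta}\Bigl(\max_{|t|=\rho}|\psi|\Bigr)^{1-\theta}.
\end{equation}

\begin{proposition}\label{conv}
Let $F\in\cE$, and write its component in $\cE_\m$ as $\cP f_\m$ with $f_\m\in W_\m$. Then the family $(f_\m)$ satisfies \eqref{growth}.
\end{proposition}

\begin{proof}
For $0\le t<1$, the map sending $f\in W_\m$ to the function $u\mapsto\cP f(tu)$ on $S$ commutes with $K$. By (A) and Schur's lemma it is multiplication by a scalar $\varphi_\m(t)$. The $W_\m$-component of $u\mapsto F(tu)$ is therefore $\varphi_\m(t)f_\m$. Consequently, for $0<\rho<1$,
\begin{equation}\label{real}
|\varphi_\m(t)|\,\|f_\m\|\le M_\rho:=\max_{\rho\overline\Omega}|F|\qquad(0\le t\le\rho).
\end{equation}

Taking $f=\Delta_\m$ and evaluating at $e$, we find
\[
\varphi_\m(t)=\cP\Delta_\m(te)=(1-t^2)^{r\sigma}\int_Sh(te,u)^{-\sigma-\nu}\,h(tu,e)^{-\sigma}\,\Delta_\m(u)\,du .
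\]
The right-hand side is holomorphic in the disc $|t|<1$. Since $|\Delta_\m|\le1$, for each $R<1$ it is bounded on $|t|\le R$ by a constant $C_R$ \emph{independent of $\m$}.

Put $N=|\m|$. By Proposition \ref{types} and $q_\m(e)=1$, the function $\psi(t)=t^{-N}\varphi_\m(t)$ is holomorphic in the unit disc, with $\psi(0)=c_\m$. Let $\rho<R<1$. The maximum principle and \eqref{real} give
\[
\max_{|t|=\rho}|\psi|\le C_RR^{-N},\qquad
\|f_\m\|\max_{[\rho^2,\rho]}|\psi|\le M_\rho\,\rho^{-2N}.
\]
Inserting these bounds in \eqref{two}, we get
\[
\|f_\m\|\le M_\rho\,\rho^{-2N}\,\bigl(C_RR^{-N}\bigr)^{(1-\theta)/\theta}\,|c_\m|^{-1/\theta}.
\]
By \eqref{lower}, it follows that
\[
\limsup_{|\m|\to\infty}\|f_\m\|^{1/|\m|}\le\rho^{-2}R^{-(1-\theta)/\theta}.
\]
The number $\theta$ depends only on $\rho$. Let first $R\to1$, and then $\rho\to1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
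If $f\in\cB(S)$ and $\cP f=0$, then $\cP f_\m=0$ for all $\m$. By Proposition \ref{types} every $f_\m$ vanishes, so $f=0$.

Now let $F\in\cE$. By Lemma \ref{lowest} and Proposition \ref{types}, its isotypic components are of the form $\cP f_\m$ with $f_\m\in W_\m$. By Proposition \ref{conv} and (C), the $f_\m$ are the components of a hyperfunction $f$. The functions $F$ and $\cP f$ have the same isotypic components, so $F=\cP f$.

Thus $\cP:\cB(S)\to\cE$ is bijective, and it is a $G$-map by \S3. By Proposition \ref{nec} every element of $\cE$ satisfies \eqref{hua}, so \eqref{hua} and \eqref{scalar} have the same analytic solutions.
\end{proof}

\end{document}
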